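\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Ler}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\Sc}{\mathrm{Sc}}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{system}{System}
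\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Scalar turbulence at infinite Reynolds number\\ in stochastic fluid mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a passive scalar carried by the hyper-viscous Navier--Stokes equations on $\T^3$. The fluid has no friction and is driven by a fixed, non-degenerate, additive white noise of finite energy input. We prove Yaglom's $4/3$ law in the limit of vanishing viscosity, with no hypothesis on the stationary solution, in two regimes. At any fixed Schmidt number, if the noise has a slowly decaying tail of arbitrarily small amplitude and the scalar is injected at wavenumber $k$, the law holds up to an error polynomially small in $k$, on a range of scales polynomially wide in $k$. If the Schmidt number tends to infinity, however slowly, the law holds for every fixed source, uniformly in the Reynolds number. The proofs use changes of the noise that displace fluid particles but leave the final velocity field unchanged. At fixed Schmidt number the main point is a dichotomy: along a typical trajectory, either the flow stretches, or it supports a resonant packet of Kelvin waves which moves particles much farther than molecular diffusion does.
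\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and outline}

This paper concerns statistically stationary solutions of the advection-diffusion equation
\begin{equation}\label{eq:scalar}
\dd g_t+u_t\cdot\nabla g_t\,\dd t=\kappa\Delta g_t\,\dd t+\widetilde Q\,\dd\widetilde W_t
\end{equation}
on $\T^3$, where $u_t$ is the velocity of a randomly stirred fluid of viscosity $\nu$. Yaglom \cite{Yag} predicted in 1949 that in a turbulent flow the scalar variance passes to small scales at the rate $\chi$ at which it is injected. At scales $\ell$ between those of the source and of the dissipation, this means that
\begin{equation}\label{eq:D}
\mathfrak D(\ell):=\E\fint_{\T^3}\fint_{\mathbb S^2}|\delta_{\ell n}g|^2\,\delta_{\ell n}u\cdot n\,\dd S(n)\,\dd x\ \sim\ -\frac43\chi\ell,
\end{equation}
where $\delta_yg(x)=g(x+y)-g(x)$.

Bedrossian, Blumenthal and Punshon-Smith \cite{BBP1} proved \eqref{eq:D} for several stochastic fluid models, including the hyper-viscous Navier--Stokes equations on $\T^3$, in the limit $\kappa\to0$ \emph{with $\nu$ fixed}. They deduced it from the positivity of the Lagrangian Lyapunov exponent. Their argument gives no control as $\nu\to0$, which is the regime of Yaglom's prediction. Very little is known about the velocity there. For instance, it is open whether $\nu\E\|u\|_{L^2}^2\to0$, so one cannot exclude that the flow is dominated by a large solution of the Euler equations which mixes poorly.

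We prove \eqref{eq:D} as $\nu\to0$ without settling these questions. The only estimate on the velocity that we use is the energy balance.

\subsection{Setup and assumptions}

\subsubsection{Probabilistic framework}

Let $\T^3=(\R/2\pi\Z)^3$, with normalized Lebesgue measure, and let $e_j(x)=e^{ij\cdot x}$. Let $\mathbf W$ be the space of mean-zero, divergence-free vector fields in $L^2$, let $\Ler$ be the Leray projection, and let $W_t$ be a cylindrical Wiener process on $\mathbf W$. The noise coefficient $Q$ is a Fourier multiplier with symbol $q_j=q_{-j}$. It does not depend on $\nu$. We also fix a real number $s\ge3$.

\begin{assumption}[Finite input and non-degeneracy]\label{a:noise}
We have $\sum_jq_j^2<\infty$, and there are $c>0$ and $\alpha\in(\frac32,s-1)$ such that $q_j\ge c|j|^{-\alpha}$ for all $j\ne0$.
\end{assumption}

The scalar source is $\widetilde Q\widetilde W_t=\sum_{j\ne0}\tilde q_je_j\widetilde W^j_t$, where $\tilde q_j=\tilde q_{-j}\geq0$. The $\widetilde W^j$ are complex Brownian motions with $\E|\widetilde W_t^j|^2=t$. They are independent of $u$, and independent of each other except that $\widetilde W^{-j}=\overline{\widetilde W^j}$. The injection rate is $\chi=\frac12\sum_j\tilde q_j^2$, and we assume $0<\chi<\infty$.

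\subsubsection{The fluid model}

\begin{system}\label{sys}
For $\nu\in(0,1]$ and an arbitrary fixed $\eta>0$, the velocity solves
\[
\dd u_t+\Ler(u_t\cdot\nabla u_t)\,\dd t=-\nu\cA u_t\,\dd t+Q\,\dd W_t,\qquad \cA=-\Delta+\eta(-\Delta)^s .
\]
\end{system}

The \emph{Schmidt number} is $\Sc=\nu/\kappa$.

\subsubsection{Well-posedness and stationary solutions}

The following facts are standard; see \cite{Fer} for the hyper-viscous equations and \cite{LR} for the variational framework.

\begin{proposition}\label{prop:WP}
For every $u_0\in\mathbf W$, System \ref{sys} has a pathwise unique adapted solution in $C([0,T];\mathbf W)\cap L^2(0,T;H^s)$ for all $T$. The solutions form a Markov process. It has a stationary measure, and every stationary solution satisfies
\begin{equation}\label{eq:energy}
\nu\,\E\langle\cA u,u\rangle=\sum_jq_j^2 .
\end{equation}
\end{proposition}

Throughout, $u$ is any stationary solution, defined for all real times, and $g$ is the mean-zero stationary solution of \eqref{eq:scalar}. The \emph{dissipation spectrum} of the scalar is $d_j=\kappa|j|^2\E|\hat g(j)|^2$. It satisfies $\sum_jd_j=\chi$.

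\subsection{Statement and discussion of results}

Our main result treats an arbitrary fixed Schmidt number, for example $\kappa=\nu$.

\begin{theorem}[Yaglom's law at infinite Reynolds number]\label{thm:main}
There are absolute constants $\alpha_0\in(\frac32,2)$ and $\theta>0$ with the following property. Let Assumption \ref{a:noise} hold with $\alpha\le\alpha_0$, fix $\Sc\in(0,\infty)$, and put $\kappa=\nu/\Sc$. Suppose that for some $k,\Gamma\ge1$ the source satisfies
\begin{equation}\label{eq:source}
\tilde q_j=0\ \text{ for }|j|>k,\qquad \tilde q_j^2\le\Gamma\chi k^{-3}\ \text{ for all }j .
\end{equation}
Then, with a constant $C$ depending only on $Q,s,\eta$ and $\Sc$:
\begin{itemize}
\item[(i)] almost all of the variance is dissipated far beyond the wavenumber of the source,
\[
\limsup_{\nu\to0}\sum_{|j|\le k^{1+4\theta}}d_j\le C\Gamma\chi\,k^{-4\theta};
\]
\item[(ii)] Yaglom's law holds on the range $k^{-1-3\theta}\le\ell\le k^{-1-\theta}$,
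\[
\limsup_{\nu\to0}\ \sup_{\ell\in[k^{-1-3\theta},\,k^{-1-\theta}]}\Big|\frac{\mathfrak D(\ell)}{\ell}+\frac43\chi\Big|\le C\Gamma\chi\,k^{-2\theta}.
\]
\end{itemize}
\end{theorem}

Condition \eqref{eq:source} holds with an absolute $\Gamma$ if the source is spread evenly over the shell $k/2\le|j|\le k$. The theorem then says that Yaglom's law, with its exact constant, holds on an arbitrarily wide inertial range once the scale of the source is small compared with the box. For comparison, if $u=0$ then the sum in (i) equals $\chi$.

The second result allows every fixed source and every exponent $\alpha$ in Assumption \ref{a:noise}.

\begin{theorem}[The Batchelor regime, uniformly in the Reynolds number]\label{thm:bat}
Let Assumption \ref{a:noise} hold and fix the source. Consider any sequence of parameters $(\nu,\kappa)\in(0,1]^2$ along which one of the following holds:
\begin{itemize}
\item[(a)] $\Sc\to\infty$;
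\item[(b)] $\nu\to0$, $\Sc$ is bounded below, and $\nu\E\|u\|_{L^2}^2\to0$.
\end{itemize}
Then the scalar has weak anomalous dissipation, $\kappa\E\|g\|_{L^2}^2\to0$. Moreover, with $\ell_D=(\kappa\E\|g\|_{L^2}^2)^{1/4}$,
\begin{equation}\label{eq:yag}
\lim_{\ell_I\to0}\ \limsup\ \sup_{\ell\in[\ell_D,\ell_I]}\Big|\frac{\mathfrak D(\ell)}{\ell}+\frac43\chi\Big|=0,
\end{equation}
where the $\limsup$ is taken along the sequence.
\end{theorem}

Case (a) gives the conclusion of the scalar turbulence theorem of \cite{BBP1}, with no relation required between the rates at which $\Sc\to\infty$ and $\nu\to0$. The last hypothesis in (b) is the condition from which Kolmogorov's $4/5$ law is derived in \cite{BCPW}. So, for System \ref{sys}, that condition also implies Yaglom's law at every Schmidt number.

\begin{remark}[The noise]
A spectrum $q_j=|j|^{-3/2}$ puts the same energy into each octave. It is the critical stirring of \cite{DM}. Theorem \ref{thm:main} asks for a tail at most slightly steeper than this, and our $\alpha_0$ is very close to $\frac32$. The amplitude $c$ of the tail is arbitrary, so all but an arbitrarily small fraction of the energy may be injected in a few large-scale modes. The admissible $Q$ are dense among square-summable symmetric multipliers.
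\end{remark}

\begin{remark}[What is not proved]
The hyper-viscosity is essential to our argument, and its order is higher than the order $s=2$ used in \cite{BBP1}. We prove nothing for the ordinary Laplacian, and we do not prove the $4/5$ law. In Theorem \ref{thm:main} the inertial range widens with $k$, but for fixed $k$ we do not show that it widens as $\nu\to0$. By Theorem \ref{thm:bat}(b), it can fail to do so only if $\nu\E\|u\|_{L^2}^2$ does not tend to zero.
\end{remark}

\subsubsection{Earlier work}

At fixed viscosity, the results of \cite{BBP1} were strengthened to exponential mixing, enhanced dissipation and a cumulative Batchelor spectrum in \cite{BBP2,BBP3,BBP4}. Mixing was extended to degenerate forcing in \cite{CR} and to forcing that is smooth in time in \cite{ACF}. The constants in these works depend on $\nu$.

Anomalous scalar dissipation is known for rough velocity fields that are constructed for the purpose \cite{DEIJ,CCS,AV}, including weak solutions of the Euler equations \cite{BSW} and solutions of Navier--Stokes equations with specially designed random forcing \cite{HPZZ}. Laws of Obukhov--Corrsin--Yaglom type were recently obtained for a kinematic model of turbulence \cite{DL,FM}. We know of no earlier proof of \eqref{eq:D} as $\nu\to0$ for the stationary solutions of a three-dimensional Navier--Stokes system with fixed non-degenerate additive noise.

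Several of our tools are classical. Varying the noise path by Girsanov's theorem is Bismut's method \cite{Bis}. That strong hyper-viscosity puts the nonlinearity in the Cameron--Martin space of the noise is used in \cite{MS}. Controls that move particles and return the velocity to its starting value appear in \cite{BBP1}. The corrector estimates are in the tradition of \cite{KV,FP}, and the role of $H^1$ invariants as the obstruction to enhanced dissipation goes back to \cite{CKRZ,BCG}. Kelvin waves on a linear flow are treated in \cite{CC}, and their use along trajectories of a general Euler flow is due to \cite{FV,LH}. What is new here is the displacement estimate of Section \ref{sec:var}, which is uniform in the viscosity, and the dichotomy of Section \ref{sec:fixed}.

\section{Outline of the proofs}

\subsection{Rescaling}

Following \cite{Kuk}, set $v_t=\sqrt\nu\,u_{\sqrt\nu t}$, $\delta=\nu^{3/2}$ and $\vk=\sqrt\nu\,\kappa=\delta/\Sc$. With a new Wiener process, still called $W$,
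\begin{equation}\label{eq:v}
\dd v_t+\Ler(v_t\cdot\nabla v_t)\,\dd t=-\delta\cA v_t\,\dd t+\sqrt\delta\,Q\,\dd W_t,\qquad \E\|v_t\|_{H^s}^2\lesssim1 .
\end{equation}
The bound is \eqref{eq:energy}, and it is uniform in $\nu$. Since $H^3\subset C^{1,1/2}$, the flow $\phi^t$ of $v$ consists of volume-preserving $C^1$ diffeomorphisms.

\subsection{Reduction to the time that two tracers spend together}

Let $S_t$ be the solution operator, from time $0$ to time $t$, of $\partial_tg+v\cdot\nabla g=\vk\Delta g$. For $N\ge1$ define
\[
\cT(N)=\vk\sum_{0<|j|,|l|\le N}\int_0^\infty\E|\langle e_j,S_te_l\rangle|^2\,\dd t .
\]
This number is unchanged if it is computed with $(u,\kappa)$ in place of $(v,\vk)$. It measures how long two diffusing tracers stay within distance $1/N$ of each other. If $v=0$ then $\cT(N)\approx N$. Both theorems follow, in Section \ref{sec:turb}, from improvements on this value.

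\begin{proposition}\label{prop:fixed}
There are absolute constants $\alpha_0\in(\frac32,2)$ and $c_0\in(0,1)$ such that, if $\alpha\le\alpha_0$ and $\Sc$ is fixed, then $\limsup_{\nu\to0}\cT(N)\lesssim N^{1-c_0}$ for all $N\ge1$.
\end{proposition}

\begin{proposition}\label{prop:bat}
Along any sequence as in Theorem \ref{thm:bat}, $\cT(N)\to0$ for every $N$.
\end{proposition}

\subsection{Moving particles without changing the final velocity}

In Section \ref{sec:two} we bound $\cT(N)$ using a function $f(v,x,y)$ of the velocity and of two particle positions. This function is nearly conserved: in time $T$ it changes by $O(\sqrt{\vk T})$.

Suppose that a shift of the noise, of bounded cost, moves the particle $x$ by a distance much larger than $\sqrt{\vk T}$ and leaves $v_T$ and the other particle unchanged. Then $f$ must be nearly constant in the direction of the displacement. Because $v_T$ is unchanged, we never need to know how the fluid reacts to the perturbation at later times.

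To replace $v$ by $v+\sqrt\delta\,w$, the noise has to supply $\partial_tw+v\cdot\nabla w+w\cdot\nabla v$, up to small terms. The cost involves $\|v\|_{H^{\alpha+1}}$, which \eqref{eq:v} controls uniformly. This is where the order of the hyper-viscosity matters. In unit time, particles can thus be moved by $\sqrt\delta$. This exceeds $\sqrt\vk$ when $\Sc\to\infty$, and Proposition \ref{prop:bat} follows.

\subsection{Stretching or resonance}

At fixed $\Sc$ the two distances are comparable, so a further gain is needed. We follow one trajectory for a long time $T$.

If the flow stretches along it, then molecular diffusion is amplified in some direction. If it does not, a thin packet of Kelvin waves travelling with the particle solves the linearized Euler equations for the whole time $T$, to good accuracy. In general such waves oscillate at the inertial frequency and produce little net displacement. Waves whose wavevectors are almost orthogonal to the vorticity do not oscillate, and Cauchy's formula preserves this orthogonality. A packet of these waves at wavenumber $K$ gives an effective diffusivity of roughly $\delta K^{3-2\alpha}T$. We may take $T$ to be a small power of $K$, and this beats $\vk$ when $\alpha$ is close to $\frac32$.

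\subsection{A guide to notation}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $Q,s,\eta$, and in Section \ref{sec:fixed} also on $\Sc$. The symbol $o(1)$ refers to the limit along the sequence of viscosities and diffusivities, with all other parameters fixed. The standard basis of $\R^3$ is $\e_1,\e_2,\e_3$. Matrices carry the Frobenius norm unless stated otherwise. We write $(\nabla v)_{il}=\partial_lv_i$ and $\omega=\curl v$, so that $(\nabla v-\nabla v^\top)z=\omega\times z$. We let $J_\rho\ge0$ be a standard even mollifier supported in the ball of radius $\rho$. For a function $F$ on $\T^3\times\T^3$, $F_\rho$ is its convolution with $J_\rho\otimes J_\rho$.

\section{The two-point process}\label{sec:two}

Let $B^1,B^2$ be standard Brownian motions in $\R^3$, independent of each other and of $v$. Let $X_t,Y_t$ be the volume-preserving stochastic flows of
\[
\dd X_t=v_t(X_t)\,\dd t+\sqrt{2\vk}\,\dd B^1_t,\qquad \dd Y_t=v_t(Y_t)\,\dd t+\sqrt{2\vk}\,\dd B^2_t .
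\]
Then $Z_t=(v_t,X_t(x),Y_t(y))$ is a Markov process, with semigroup $P_t$. It has the stationary measure $\mathfrak m=\mu\otimes\dd x\otimes\dd y$, where $\mu$ is the law of $v_0$. In this section, unlabelled norms and inner products of functions of $(v,x,y)$ are those of $L^2(\mathfrak m)$.

Fix a smooth radial $\psi_0\ge0$ on $\R^3$, supported in the unit ball, with integral one and non-negative Fourier transform. For $N\ge1$ set
\[
\psi(z)=(2\pi)^3N^3\psi_0(Nz),\qquad \Psi(x,y)=\psi(x-y)-1 .
\]
Then $\hat\psi(j)\ge0$ for all $j$, $\hat\psi(j)\ge\frac12$ for $|j|\le N$, and $\|\psi\|_{L^{6/5}}\lesssim N^{1/2}$. Define
\[
f=\vk\int_0^\infty P_t\Psi\,\dd t,\qquad I=\langle\Psi,f\rangle .
\]

\begin{lemma}\label{lem:f}
The function $f$ has mean zero in $x$, and
\begin{equation}\label{eq:f1}
\tfrac14\cT(N)\le I\lesssim N,\qquad \|f\|\le\|\nabla_{x,y}f\|\le\sqrt I .
\end{equation}
For every $T>0$, if $Z_0$ has law $\mathfrak m$, then
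\begin{equation}\label{eq:f2}
\big(\E|f(Z_T)-f(Z_0)|^2\big)^{1/2}\le\sqrt{2\vk TI}+2\vk T\|\Psi\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $P_t\Psi=\E[(S_t^*\otimes S_t^*)\Psi\,|\,v_0]$ and $\Psi=\sum_{j\ne0}\hat\psi(j)\,e_j\otimes\bar e_j$. The operator $S_t^*$ preserves mean-zero functions and contracts them by $e^{-\vk t}$. So the integral defining $f$ converges, $f$ has mean zero in $x$, and
\[
I=\vk\sum_{j,l\ne0}\hat\psi(j)\hat\psi(l)\int_0^\infty\E|\langle e_j,S_te_l\rangle|^2\,\dd t\ge\tfrac14\cT(N).
\]

Let $S_{t,r}$ be the solution operator from time $t$ to time $r$, and put $\Phi_t=\vk\int_t^\infty(S_{t,r}^*\otimes S_{t,r}^*)\Psi\,\dd r$. This is a stationary process, bounded in $L^2(\T^6)$, and it solves
\[
-\partial_t\Phi=v(x)\cdot\nabla_x\Phi+v(y)\cdot\nabla_y\Phi+\vk\Delta_{x,y}\Phi+\vk\Psi .
\]
Taking the expectation of its energy identity gives $\E\|\nabla\Phi_0\|^2_{L^2}=\E\int\Psi\Phi_0=I$. Since $f(v_0,\cdot)=\E[\Phi_0\,|\,v_0]$, Jensen's and Poincar\'e's inequalities give the second part of \eqref{eq:f1}. The embedding $H^1\subset L^6$ in the variable $x$ gives $I\lesssim\|\psi\|_{L^{6/5}}\sqrt I$, so $I\lesssim N$.

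Let $d(t)$ be the left side of \eqref{eq:f2} at time $t$. Since $f-P_tf=\vk\int_0^tP_r\Psi\,\dd r$, stationarity gives
\[
d(t)^2=2\langle f,f-P_tf\rangle=2\vk\int_0^t\E[f(Z_0)\Psi(Z_r)]\,\dd r\le2\vk tI+2\vk t\|\Psi\|\sup_{r\le t}d(r).
\]
Taking the supremum over $t\le T$ and solving the quadratic inequality proves \eqref{eq:f2}.
\end{proof}

We will estimate $I$ through the mollified function $f_\rho$. By \eqref{eq:f1},
\begin{equation}\label{eq:Irho}
I\le\E\iint\psi(a-b)f_\rho(v_0,a,b)\,\dd a\,\dd b+C_N\rho,
\end{equation}
where $C_N$ does not depend on $\nu$ or $\kappa$.

\section{Variations of the noise}\label{sec:var}

Fix $N$. We consider a sequence of parameters $(\delta,\vk)$ together with amplitudes $h\to0$ such that $\vk/h^2$ stays bounded. The positive constants $T,C_*,\Lambda,\eps,\rho_0$ in the next definition are the same along the whole sequence.

\begin{definition}\label{def:var}
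A \emph{variation} at $(a,b)\in\T^3\times\T^3$ consists of the following objects:
\begin{itemize}
\item a stopping time $\sigma\le T$;
\item an adapted family $(w_t)_{t\le\sigma}$ of smooth fields in $\mathbf W$, absolutely continuous in $t$, with $w_0=0$;
\item a progressively measurable process $\beta_t\in\R^3$;
\item an event $\cG$ and a random unit vector $\e$.
\end{itemize}
They are required to have three properties.
\begin{itemize}
\item[(V1)] (Cost) Almost surely $\int_0^T(\|\Xi_t\|_{L^2}^2+|\beta_t|^2)\,\dd t\le1$, where
\[
\Xi_t=\one_{t<\sigma}\frac h{\sqrt\delta}\,Q^{-1}\Ler\big[\partial_tw+v\cdot\nabla w+w\cdot\nabla v+h\,w\cdot\nabla w+\delta\cA w\big].
\]
\item[(V2)] (Return) On $\cG$ we have $\sigma=T$, $w_T=0$, $\int_0^T\|v_t\|_{H^3}^2\dd t\le C_*$ and $\sup_t\|w_t\|_{C^2}\le C_*$.
\item[(V3)] (Displacement) On $\cG$, define
\[
\zeta^X(x)=\int_0^T(D_x\phi^t)^{-1}\Big(w_t(\phi^tx)+\frac{\sqrt{2\vk}}h\beta_t\Big)\dd t,\qquad
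\zeta^Y(y)=\int_0^T(D_y\phi^t)^{-1}w_t(\phi^ty)\,\dd t .
\]
Then $\zeta^Y=0$ on $B(b,\rho_0)$, and there is a random $z\ge\Lambda$ with $|\zeta^X-z\e|\le\eps z$ on $B(a,\rho_0)$.
\end{itemize}
\end{definition}

Neither $\cG$ nor $\e$ has to be known before time $T$. To check (V1) we will use $\|Q^{-1}\Ler F\|_{L^2}\lesssim\|F\|_{H^\alpha}$, which holds by Assumption \ref{a:noise}.

\begin{lemma}[Displacement estimate]\label{lem:disp}
Suppose that a variation is given at each point of a Borel set $\cU\subset\T^3\times\T^3$, measurably and with the same constants. Then for each fixed $\rho\le\rho_0$,
\[
\E\int_\cU\one_\cG\,|\e\cdot\nabla_xf_\rho(v_0,a,b)|\,\dd a\,\dd b\lesssim|\cU|^{1/2}\Big(\frac{\sqrt{\vk T}}{h\Lambda}+\eps\Big)\sqrt I+o(1).
\]
\end{lemma}

\begin{proof}
Fix $(a,b)$. All error terms below are uniform in $(a,b)$.

\smallskip
\emph{Step 1: change of measure.} Let $\tilde Z_t=(\tilde v_t,\tilde X_t(x),\tilde Y_t(y))$ be the process with the same initial data as $Z_t$, driven by $W+\int\Xi$, $B^1+\int\beta$ and $B^2$. By pathwise uniqueness, $\tilde v=v+hw$ up to time $\sigma$. Put
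\[
\Delta(x,y)=f(Z_T)-f(Z_0),\qquad\tilde\Delta(x,y)=f(\tilde Z_T)-f(Z_0),\qquad D(x,y)=(\E|\Delta(x,y)|^2)^{1/2}.
\]
Let $\mathcal E$ be the Girsanov density under which $\tilde Z$ has the law of $Z$. By (V1), $\E\,\mathcal E^{-1}\le\exp(1)$. Hence
\[
\E|\tilde\Delta|\le(\E\,\mathcal E|\tilde\Delta|^2)^{1/2}(\E\,\mathcal E^{-1})^{1/2}\le2D .
\]
With $J(x,y)=J_\rho(x-a)J_\rho(y-b)$ we obtain
\begin{equation}\label{eq:gir}
\E\Big|\iint(\tilde\Delta-\Delta)J\Big|\le3D_\rho(a,b).
\end{equation}

\smallskip
\emph{Step 2: expansion of the flows.} We now work on $\cG$, where $\tilde v_T=v_T$. Let $\Theta_t=X_t^{-1}\circ\tilde X_t$. This map preserves volume. The Brownian term $\sqrt{2\vk}B^1$ is the same translation in both flows, so
\[
\partial_t\Theta_t=h\Big[(DX_t)^{-1}\Big(w_t\circ X_t+\frac{\sqrt{2\vk}}h\beta_t\Big)\Big]\circ\Theta_t .
\]
By (V2) and Gr\"onwall's inequality, $(DX_t)^{\pm1}$ are bounded in $C^{1/2}$ by a deterministic constant. Since $\vk\to0$, the distance from $X_t$ to $\phi^t$ in $C^1$ tends to zero in probability on $\cG$, uniformly in $t\le T$. It follows that
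\[
\Theta_T^{-1}=\mathrm{id}-h\zeta^X+hr,
\]
where $\one_\cG\|r\|_{L^\infty}$ is bounded by a deterministic constant and tends to zero in probability. The same holds for $\Theta_T'=Y_T^{-1}\circ\tilde Y_T$ with $\zeta^Y$. Both $\zeta^X$ and $\zeta^Y$ are continuous and divergence-free in the sense of distributions.

\smallskip
\emph{Step 3: integration by parts.} Let $f^\sharp(x,y)=f(Z_T)=f(v_0,x,y)+\Delta(x,y)$. On $\cG$ we have $f(\tilde Z_T)=f^\sharp(\Theta_Tx,\Theta_T'y)$. Therefore
\[
\frac1h\iint(\tilde\Delta-\Delta)J=\iint f^\sharp\,\frac{J\circ(\Theta_T^{-1},\Theta_T'^{-1})-J}h .
\]
The quotient is bounded by a deterministic constant, and it equals $-\zeta^X\cdot\nabla_xJ-\zeta^Y\cdot\nabla_yJ$ up to an error tending to zero uniformly, in probability. By Lemma \ref{lem:f}, $\E\|\Delta\|_{L^2}\to0$ and $\|f\|$ is bounded. We may therefore replace $f^\sharp$ by $f(v_0,\cdot)$ and integrate by parts. Since $\zeta^Y=0$ on the support of $J$,
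\[
\E\,\one_\cG\Big|\frac1h\iint(\tilde\Delta-\Delta)J-\iint J\,\zeta^X\cdot\nabla_xf(v_0,\cdot)\Big|=o(1).
\]
Together with \eqref{eq:gir} and (V3), this gives
\[
\E\,\one_\cG|\e\cdot\nabla_xf_\rho(v_0,a,b)|\le\frac3{h\Lambda}D_\rho(a,b)+\eps\,\E|\nabla_xf|_\rho(v_0,a,b)+o(1).
\]
Integrate over $\cU$ and apply the Cauchy--Schwarz inequality. The norm $\|D\|_{L^2}$ is bounded by \eqref{eq:f2}, and $\vk/h\to0$. The lemma follows.
\end{proof}

\section{Large Schmidt number}\label{sec:bat}

\begin{proof}[Proof of Proposition \ref{prop:bat}]
Fix $N$ and a small $r>0$. For $i=1,2,3$ choose a smooth $V^i\in\mathbf W$, supported in $B(0,r/2)$ and equal to $\e_i$ on $B(0,r/4)$. Choose $\gamma\in C_c^\infty(0,1)$ with $\gamma\ge0$ and $\int\gamma=1$.

Let $\cU=\{|a-b|\ge r\}$. With parameters $\lambda,T,\tau$ to be fixed, set
\[
w_t(x)=\lambda\gamma(t/T)V^i(x-a),\qquad\beta=0,\qquad\e=\e_i .
\]
Let $\sigma$ be the first time at which $\int_0^t\|v\|_{H^{\alpha+1}}^2$ exceeds $\tau$, or $T$ if this does not happen earlier. Let
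\[
\cG=\Big\{\int_0^T\|v_t\|_{H^{\alpha+1}}^2\dd t\le\tau,\quad\int_0^T\|v_t\|_{H^3}^2\dd t\le T/r\Big\}.
\]
Then (V2) holds. We will always take $T\tau=c_1r^2$ with $c_1$ small. Since $H^{\alpha+1}\subset C^1$, on $\cG$ the flow $\phi^t$ stays within $r/8$ of the identity in $C^1$. So (V3) holds with $\Lambda=\lambda T$, $\eps\lesssim r$ and $\rho_0=r/8$. The cost satisfies
\begin{equation}\label{eq:cost1}
\int_0^T\|\Xi_t\|_{L^2}^2\dd t\le C_r\frac{h^2\lambda^2}\delta\Big(\frac1T+\tau+Th^2\lambda^2+T\delta^2\Big).
\end{equation}

In case (a), take $h=(\vk\delta)^{1/4}$, $\lambda=1$ and $\tau=T/r$. The relation $T\tau=c_1r^2$ then determines $T$. We have $h\to0$ and $h^2/\delta=\vk/h^2=\Sc^{-1/2}\to0$. So (V1) holds far enough along the sequence, and $\sqrt{\vk T}/(h\Lambda)\to0$. By \eqref{eq:v}, $\P(\cG^c)\lesssim r$.

In case (b), take $h=\sqrt\delta$ and $\lambda=c_r\sqrt T$, with $c_r$ small and independent of $T$. By \eqref{eq:cost1}, (V1) holds far enough along the sequence. Fix $T$ so large that $\sqrt{\vk T}/(h\Lambda)=\Sc^{-1/2}/(c_rT)\le r$. The hypothesis says that $\E\|v\|_{L^2}^2\to0$. Since $\alpha+1<s$, interpolation with \eqref{eq:v} gives $\E\|v\|_{H^{\alpha+1}}^2\to0$. Hence $\P(\cG^c)\lesssim r+o(1)$.

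In both cases, apply Lemma \ref{lem:disp} for $i=1,2,3$. On $\cG^c$ and on $\cU^c$ use the Cauchy--Schwarz inequality and \eqref{eq:f1}. This gives
\[
\E\iint|\nabla_xf_\rho|\lesssim r^{1/2}\sqrt I+o(1).
\]
By \eqref{eq:Irho} and the $L^1$ Poincar\'e inequality in $x$, we get $\limsup I\le C_N(r^{1/2}+\rho)$. Let $\rho\to0$ and then $r\to0$. The proposition follows from \eqref{eq:f1}.
\end{proof}

\section{Fixed Schmidt number}\label{sec:fixed}

In this section $\Sc$ is fixed, $\delta\to0$ and $h=\sqrt\delta$. Let $p$ be a large absolute constant, to be chosen below, and put $\alpha_0=\frac32+\frac1{4p}$. We assume $\alpha\le\alpha_0$.

It suffices to treat large $N$. We write $N=M^p$ and set
\begin{equation}\label{eq:par}
T=M^{34},\qquad K=N^4,\qquad R=M^{1/2}N^{-1},\qquad\cU=\{(a,b):N^{-3/2}\le|a-b|\le2R\}.
\end{equation}
We write $X\preceq Y$ if $X\lesssim M^CY$ for an absolute constant $C$ \emph{that does not depend on $p$}. Only finitely many such estimates are used. We choose $p$ so large that $M^CN^{-1/2}\le M^{-2}$ for all the exponents $C$ that arise. Then we take $M$ large.

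\subsection{The flow near a reference trajectory}

Fix $b\in\T^3$, and put
\[
F_t=D_b\phi^t,\qquad A_t=\nabla v_t(\phi^tb),\qquad L_t=|F_t^{-1}|\ge1 .
\]
Then $\dot F_t=A_tF_t$. Since $\det F_t=1$, the operator norm of $F_t$ is at most $L_t^2$. Let $\sigma_1$ be the first time at which $\int_0^t\|v\|_{H^3}^2$ or $\int_0^tL^2$ exceeds $M^2T$, or $T$ if this does not happen earlier.

\begin{lemma}\label{lem:near}
For $t\le\sigma_1$ and $|x-b|\le4R$,
\[
|F_t^{\pm1}|\preceq1,\qquad|x-b|\preceq|\phi^tx-\phi^tb|\preceq|x-b|,\qquad|(D_x\phi^t)^{-1}F_t-\mathrm{Id}|\preceq N^{-1/2}.
\]
\end{lemma}

\begin{proof}
From $\partial_tF^{-1}=-F^{-1}A$ and the Cauchy--Schwarz inequality,
\[
L_t\le\sqrt3+C\int_0^t\|v\|_{H^3}L\lesssim M^2T .
\]
This proves the first bound.

Let $z_t=F_t^{-1}(\phi^tx-\phi^tb)$, computed with lifts to $\R^3$. Since $H^3\subset C^{1,1/2}$, we have $|\dot z|\preceq\|v\|_{H^3}|z|^{3/2}$. Also $\int_0^{\sigma_1}\|v\|_{H^3}\le MT$ and $|z_0|\preceq N^{-1}$. A continuity argument gives $|z_t-z_0|\le\frac12|z_0|$, which proves the second bound.

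Finally, $E_t=F_t^{-1}D_x\phi^t$ satisfies $E_0=\mathrm{Id}$ and $|\dot E|\preceq\|v\|_{H^3}|z|^{1/2}|E|$. This proves the third bound.
\end{proof}

Put $\varpi=\omega_0(b)$, and let
\[
\varpi'_t=\omega_t(\phi^tb)-F_t\varpi
\]
be the error in Cauchy's formula for the vorticity. We consider two disjoint events, which depend on $b$ but not on $a$:
\begin{align*}
\cG^{\rm str}&=\Big\{\int_0^T\|v\|_{H^3}^2\le M^2T,\ \ \int_0^TL^2>M^2T\Big\},\\
\cG^{\rm res}&=\Big\{\int_0^T\|v\|_{H^3}^2\le M^2T,\ \ \int_0^TL^2\le M^2T,\ \ \|v_0\|_{H^3}\le M,\ \ \int_0^T|\varpi'|^2\le N^{-1}\Big\}.
\end{align*}
By \eqref{eq:v}, Chebyshev's inequality and Lemma \ref{lem:cauchy} in the Appendix,
\begin{equation}\label{eq:bad}
\sup_b\P\big((\cG^{\rm str}\cup\cG^{\rm res})^c\big)\lesssim M^{-2}+o(1).
\end{equation}

\subsection{The stretching case}

\begin{lemma}\label{lem:str}
There is a partition of $\cG^{\rm str}$ into three events with the following property. For each of them and each $(a,b)\in\cU$, there is a variation with that event as $\cG$, with $\Lambda\gtrsim M\sqrt T$ and $\eps\le M^{-1}$. The events and the directions $\e$ do not depend on $a$.
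\end{lemma}

\begin{proof}
For $i=1,2,3$ take $w=0$, $\sigma=T$ and
\[
\beta^i_t=\one_{t<\sigma_1}(M^2T)^{-1/2}F_t^{-\top}\e_i .
\]
Then (V1) holds by the definition of $\sigma_1$. On $\cG^{\rm str}$, (V2) holds and $\zeta^Y=0$. Put
\[
\zeta^i=\sqrt{2/\Sc}\int_0^{\sigma_1}F_t^{-1}\beta^i_t\,\dd t .
\]
On $\cG^{\rm str}$ we have $\int_0^{\sigma_1}L^2=M^2T$, so $\sum_i\e_i\cdot\zeta^i=\sqrt{2/\Sc}\,M\sqrt T$. Hence some $\zeta^i$ has length at least $\Lambda:=\frac13\sqrt{2/\Sc}\,M\sqrt T$. Partition $\cG^{\rm str}$ according to the first such $i$, and take $z\e=\zeta^i$. By Lemma \ref{lem:near}, $|\zeta^X(x)-\zeta^i|\preceq N^{-1/2}$ for $x\in B(a,R)$. This gives (V3).
\end{proof}

\subsection{The resonant case}

\begin{lemma}\label{lem:res}
For all sufficiently small $\delta$ and each $(a,b)\in\cU$, there is a variation with $\cG=\cG^{\rm res}$, $\Lambda\gtrsim M\sqrt T$ and $\eps\le M^{-1}$. The direction $\e$ does not depend on $a$.
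\end{lemma}

\begin{proof}
We take $\beta=0$. If $\|v_0\|_{H^3}>M$, let $\sigma=0$. Otherwise, let $\sigma$ be the minimum of $\sigma_1$ and the first time at which $\int_0^t|\varpi'|^2$ exceeds $N^{-1}$. Then $\sigma=T$ on $\cG^{\rm res}$. In what follows, $t\le\sigma$ and $|\varpi|\lesssim M$.

\smallskip
\emph{Step 1: Kelvin waves.} Choose, measurably in $\varpi$, an orthonormal basis $\n_1,\n_2,\n_3$ with $\varpi\in\R\n_3$. For $\xi\ne0$, let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$, and put $\xi_t=F_t^{-\top}\xi$. Define
\[
H_t(\xi)=F_t^{-1}\Pi_{\xi_t}F_t^{-\top}.
\]
This symmetric matrix annihilates $\xi$, and $\Pi_\xi F_t^\top F_tH_t=\Pi_\xi$. So on $\xi^\perp$ it is the inverse of $\Pi_\xi F_t^\top F_t\Pi_\xi$. Consequently
\begin{equation}\label{eq:H}
L_t^{-4}\Pi_\xi\le H_t\le L_t^2\Pi_\xi .
\end{equation}
Let $m_t(\xi)\in\xi^\perp$ solve
\begin{equation}\label{eq:m}
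\dot m_t=-\frac{\varpi\cdot\xi}{|\xi|^2}\,\xi\times H_tm_t,\qquad m_0=\Pi_\xi\n_3 ,
\end{equation}
and set $\mathsf u_t(\xi)=F_tH_tm_t$. Then $\mathsf u_t\perp\xi_t$ and $|\mathsf u_t|\le L_t|m_t|$. We claim that
\begin{equation}\label{eq:kelvin}
\dot{\mathsf u}_t+A_t\mathsf u_t-\varpi_t'\times\mathsf u_t\quad\text{is parallel to }\xi_t .
\end{equation}

To see this, write $\mathsf u=F\mathsf z$ with $\mathsf z=Hm\in\xi^\perp$. Then
\[
F^\top(\dot{\mathsf u}+A\mathsf u)=\partial_t(F^\top F\mathsf z)+F^\top(A-A^\top)F\mathsf z .
\]
Here $(A-A^\top)\mathsf u=(F\varpi+\varpi')\times\mathsf u$, and $F^\top(F\varpi\times F\mathsf z)=\varpi\times\mathsf z$ because $\det F=1$. So $F^\top$ maps the vector in \eqref{eq:kelvin} to $\partial_t(F^\top F\mathsf z)+\varpi\times\mathsf z$. The projection of this onto $\xi^\perp$ is $\dot m+(\varpi\cdot\xi)|\xi|^{-2}\xi\times\mathsf z$, which vanishes by \eqref{eq:m}. This proves the claim.

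\smallskip
\emph{Step 2: the packet.} Fix a smooth, even, non-zero function $\varphi_0\ge0$ on $\R^3$, supported in $\{1\le|(\xi^1,\xi^2)|\le2,\ |\xi^3|\le1\}$. Set
\[
\tau=M^{-12}T^{-1},\qquad\varphi(\xi)=\varphi_0\Big(\frac{\xi\cdot\n_1}K,\frac{\xi\cdot\n_2}K,\frac{\xi\cdot\n_3}{\tau K}\Big).
\]
On the support of $\varphi$ we have $|\varpi\cdot\xi|\lesssim M\tau|\xi|$. By \eqref{eq:H}, the coefficient matrix in \eqref{eq:m} has time integral $\lesssim M\tau\cdot M^2T=M^{-9}$. Hence its fundamental matrix has operator norm at most $2$, and
\begin{equation}\label{eq:mclose}
|m_t-m_0|\lesssim M^{-9}.
\end{equation}

For $y\in\R^3$ define the real vector fields
\[
V_t(y)=\int e^{i\xi_t\cdot y}\varphi(\xi)\mathsf u_t(\xi)\,\dd\xi,\qquad
U_t(y)=\int e^{i\xi_t\cdot y}\varphi(\xi)\frac{i\xi_t\times\mathsf u_t(\xi)}{|\xi_t|^2}\,\dd\xi ,
\]
so that $V=\curl U$. The phase $\xi_t\cdot y$ is annihilated by $\partial_t+A_ty\cdot\nabla$. So \eqref{eq:kelvin} gives
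\begin{equation}\label{eq:RDT}
\mathcal LV:=\partial_tV+A_ty\cdot\nabla V+A_tV=\nabla\wp+\varpi_t'\times V
\end{equation}
for a scalar $\wp_t$ given by a Fourier integral of the same form.

The matrix $H_t$ is homogeneous of degree zero in $\xi$, and $|F_t^{\pm1}|\preceq1$. Differentiating \eqref{eq:m} in $\xi$ and using Duhamel's formula gives $|\partial_\xi^\iota(\varphi\mathsf u_t)|\preceq K^{-|\iota|}$ for $|\iota|\le50$. The same holds for $\varphi\dot{\mathsf u}_t$ with an extra factor $1+\|v_t\|_{H^3}$. Integration by parts in $\xi$ then gives, for $|\iota|\le6$,
\begin{equation}\label{eq:decay}
|\partial_y^\iota U_t|+\frac{|\partial_y^\iota\partial_tU_t|+|\partial_y^\iota\wp_t|}{1+\|v_t\|_{H^3}}\preceq\frac{K^{2+|\iota|}}{(1+K|y|)^{40}} .
\end{equation}

Let $\mathsf c(y)=\mathsf c_0(N^2y)$, where $\mathsf c_0$ is smooth, equal to $1$ on $B(0,\frac12)$ and supported in $B(0,1)$. Put $V^\flat=\curl(\mathsf cU)$, and regard it as a field on $\T^3$. It agrees with $V$ on $|y|\le\frac12N^{-2}$. Since $N^{-2}=K^{-1/2}$, \eqref{eq:RDT} and \eqref{eq:decay} give
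\begin{equation}\label{eq:cut}
\mathcal LV^\flat=\nabla(\mathsf c\wp)+\varpi_t'\times V^\flat+E_1,\qquad\|E_1\|_{H^2}\preceq(1+\|v_t\|_{H^3})K^{-1},
\end{equation}
and $\|V^\flat-V\|_{H^2(\R^3)}\preceq K^{-1}$. By Plancherel's theorem, $\|V^\flat\|_{H^i}^2\lesssim L_t^{2+2i}\tau K^{3+2i}$ for $i=0,2$. Since $\alpha\le2$, interpolation gives
\begin{equation}\label{eq:Vnorm}
\|V^\flat_t\|_{H^\alpha}^2\lesssim L_t^6\,\tau K^{3+2\alpha}.
\end{equation}

\smallskip
\emph{Step 3: switching the packet on and off.} The deformation $L_t$ may be large at rare times, so we use a clock that runs slowly at those times. Set
\[
\vartheta_t=\int_0^tL_r^{-6}\,\dd r,\qquad\vartheta_*=M^{-6}T,\qquad\gamma_t=\sin^2(\pi\vartheta_t/\vartheta_*)\,\one_{\vartheta_t\le\vartheta_*}.
\]
With a small constant $c_2$, define
\[
w_t(x)=\lambda\gamma_tV_t^\flat(x-\phi^ta),\qquad\lambda=c_2\Big(\frac{\vartheta_*}{\tau K^{3+2\alpha}}\Big)^{1/2}.
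\]
This process is adapted and $w_0=0$. Each of its spatial derivatives is bounded by a deterministic constant that depends on $M$ but not on $\delta$. On $\cG^{\rm res}$, Jensen's inequality gives $\vartheta_T\ge T(\frac1T\int_0^TL^2)^{-3}\ge\vartheta_*$. So $w_T=0$ there, and (V2) holds.

\smallskip
\emph{Step 4: the cost.} Put $y=x-\phi^ta$ and $\cR_t(y)=v_t(\phi^ta+y)-v_t(\phi^ta)-A_ty$. Then
\[
\partial_tw+v\cdot\nabla w+w\cdot\nabla v=\lambda\dot\gamma V^\flat+\lambda\gamma\big(\mathcal LV^\flat+E_2\big),\qquad E_2=\cR\cdot\nabla V^\flat+V^\flat\cdot\nabla\cR .
\]
We have $|\dot\gamma|\le\pi\vartheta_*^{-1}L^{-6}\one_{\vartheta\le\vartheta_*}$. So \eqref{eq:Vnorm} gives
\[
\int_0^\sigma\lambda^2\dot\gamma^2\|V^\flat\|_{H^\alpha}^2\,\dd t\lesssim\lambda^2\tau K^{3+2\alpha}\vartheta_*^{-2}\int_0^\sigma L^{-6}\one_{\vartheta\le\vartheta_*}\,\dd t\le c_2^2 .
\]

On the support of $V^\flat$, Lemma \ref{lem:near} gives $|\phi^ta+y-\phi^tb|\preceq N^{-1}$. Hence
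\[
|\nabla\cR|\preceq N^{-1/2}\|v\|_{H^3},\qquad|\cR|\preceq N^{-1/2}|y|\,\|v\|_{H^3}.
\]
By \eqref{eq:decay}, $\|E_2\|_{L^2}\preceq N^{-1/2}K^{3/2}\|v\|_{H^3}$. Likewise, the terms of $\nabla^2E_2$ with at most one derivative on $\cR$ have $L^2$ norm $\preceq N^{-1/2}K^{7/2}\|v\|_{H^3}$. The remaining terms are bounded by
\[
\|\nabla^2v\|_{L^6}\|\nabla V^\flat\|_{L^3}+\|\nabla^3v\|_{L^2}\|V^\flat\|_{L^\infty}\preceq K^3\|v\|_{H^3},
\]
which is smaller. By interpolation, $\|E_2\|_{H^\alpha}\preceq N^{-1/2}K^{3/2+\alpha}\|v\|_{H^3}$.

The Leray projection removes the gradient in \eqref{eq:cut}. Using $\lambda^2K^{3+2\alpha}\preceq1$ and the definition of $\sigma$, we obtain
\[
\int_0^\sigma\lambda^2\big\|\Ler(\mathcal LV^\flat+E_2)\big\|_{H^\alpha}^2\,\dd t\preceq N^{-1}.
\]
The terms $h\,w\cdot\nabla w$ and $\delta\cA w$ tend to zero uniformly as $\delta\to0$. Thus (V1) holds if $c_2$ is small, $M$ is large and $\delta$ is small.

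\smallskip
\emph{Step 5: the displacement.} We work on $\cG^{\rm res}$. Define
\[
\zeta^*=\lambda\int_0^T\gamma_tF_t^{-1}V_t(0)\,\dd t=\lambda\int\varphi(\xi)\int_0^T\gamma_tH_tm_t\,\dd t\,\dd\xi .
\]
This vector does not depend on $a$. On the support of $\varphi$ we have $|m_0|^2\ge\frac12$. By \eqref{eq:H} and \eqref{eq:mclose},
\[
\n_3\cdot H_tm_t=m_0\cdot H_tm_0+m_0\cdot H_t(m_t-m_0)\ge\tfrac12L_t^{-6}-CM^{-9}L_t^2 .
\]
Now $\int_0^T\gamma L^{-6}\,\dd t=\frac12\vartheta_*$, while $M^{-9}\int_0^TL^2\le M^{-1}\vartheta_*$. Therefore
\[
|\zeta^*|\ge\n_3\cdot\zeta^*\gtrsim\lambda\,\tau K^3\vartheta_*=c_2\,\vartheta_*^{3/2}\tau^{1/2}K^{3/2-\alpha}=c_2M^{-15}TK^{3/2-\alpha}.
\]
By \eqref{eq:par}, $T^{1/2}=M^{17}$. By the choice of $\alpha_0$, $K^{\alpha-3/2}\le M$. So $|\zeta^*|\gtrsim M\sqrt T$, and we take $z\e=\zeta^*$.

Since $w_t(\phi^ta)=\lambda\gamma_tV_t(0)$, Lemma \ref{lem:near} gives
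\[
|\zeta^X(a)-\zeta^*|\preceq N^{-1/2}\lambda K^3\preceq N^{-1/2}|\zeta^*| .
\]
On $\cG^{\rm res}$, the field $\zeta^X$ has a modulus of continuity that does not depend on $\delta$. So $|\zeta^X-\zeta^*|\le M^{-1}|\zeta^*|$ on $B(a,\rho_0)$ if $\rho_0$ is small in terms of $M$.

Finally, $|a-b|\ge N^{-3/2}$, so Lemma \ref{lem:near} gives $|\phi^ta-\phi^tb|\ge2N^{-2}$ for all $t\le T$. After decreasing $\rho_0$, no trajectory starting in $B(b,\rho_0)$ meets the support of $w_t$. Hence $\zeta^Y=0$ on $B(b,\rho_0)$, and (V3) holds.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}

Let $\cG_b=\cG^{\rm str}\cup\cG^{\rm res}$. On $\cG_b$, let $\e=\e_b$ be the direction given by Lemma \ref{lem:str} or Lemma \ref{lem:res}. We apply Lemma \ref{lem:disp} to the four variations and add the results. For small $\rho$ this gives
\begin{equation}\label{eq:dir}
\E\int_\cU\one_{\cG_b}|\e_b\cdot\nabla_xf_\rho(v_0,a,b)|\,\dd a\,\dd b\lesssim R^{3/2}M^{-1}\sqrt I+o(1).
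\end{equation}

We now spread $\psi$ along the direction $\e$. Put
\[
\psi_\e(z)=\frac1R\int_0^R\psi(z-t\e)\,\dd t,\qquad\mathsf k_\e(z)=\int_0^R\Big(1-\frac tR\Big)\psi(z-t\e)\,\dd t .
\]
Then $\psi=\psi_\e+\e\cdot\nabla\mathsf k_\e$. Both functions are supported in a subset of $B(0,2R)$ of volume $\lesssim RN^{-2}$. They satisfy $0\le\mathsf k_\e\lesssim N^2$ and $0\le\psi_\e\lesssim N^2/R$. In particular,
\[
\|\psi_\e\|_{L^{6/5}}\lesssim(N^2/R)^{1/6}=N^{1/2}M^{-1/12}.
\]

We insert this decomposition in \eqref{eq:Irho} on the event $\cG_b$. Since $\e_b$ does not depend on $a$, we can integrate by parts in $a$. There are four contributions.
\begin{itemize}
\item By the Sobolev inequality in $a$ and \eqref{eq:f1}, the term $\psi_\e$ contributes $\lesssim N^{1/2}M^{-1/12}\sqrt I$.
\item By \eqref{eq:dir}, the term $\mathsf k_\e$ on $\cU$ contributes $\lesssim N^2R^{3/2}M^{-1}\sqrt I+o(1)=N^{1/2}M^{-1/4}\sqrt I+o(1)$.
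\item By the Cauchy--Schwarz inequality, the term $\mathsf k_\e$ on $\{|a-b|<N^{-3/2}\}$ contributes $\lesssim N^{-1/4}\sqrt I$.
\item By \eqref{eq:bad} and the Sobolev inequality, the event $\cG_b^c$ contributes $\lesssim N^{1/2}M^{-1}\sqrt I+o(1)$.
\end{itemize}
Let $\delta\to0$ and then $\rho\to0$. The finite number $\bar I=\limsup I$ satisfies $\bar I\lesssim N^{1/2}M^{-1/12}\bar I^{1/2}$. Hence $\bar I\lesssim NM^{-1/6}$. By \eqref{eq:f1}, the proposition holds with $c_0=1/(6p)$. \qed

\section{Applications to scalar turbulence}\label{sec:turb}

We return to the original variables. The stationary scalar is $g_0=\int_{-\infty}^0S_{t,0}\widetilde Q\,\dd\widetilde W_t$, and therefore
\[
\E|\hat g(j)|^2=\sum_l\tilde q_l^2\int_0^\infty\E|\langle e_j,S_te_l\rangle|^2\,\dd t .
\]
Since $\kappa\int_0^\infty\|S_te_l\|_{L^2}^2\dd t\le\frac12$, it follows that
\begin{equation}\label{eq:low}
\kappa\sum_{|j|\le N}\E|\hat g(j)|^2\le\cT(N)\max_l\tilde q_l^2+\frac12\sum_{|l|>N}\tilde q_l^2 .
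\end{equation}
The next lemma is a form of the K\'arm\'an--Howarth--Monin relation used in \cite{BBP1,BCPW}.

\begin{lemma}\label{lem:KHM}
For all $\ell>0$,
\[
\Big|\frac{\mathfrak D(\ell)}\ell+\frac43\chi\Big|\lesssim\sum_j\tilde q_j^2\min(1,\ell^2|j|^2)+\sum_jd_j\min(1,\ell^{-2}|j|^{-2}).
\]
\end{lemma}

\begin{proof}
Let $\mathbf D(y)=\E\fint|\delta_yg|^2\delta_yu\,\dd x$. We have $\E[\|g\|_{L^2}^2\,|\,u]\le\chi/\kappa$ and $\E\|u\|_{L^\infty}^2<\infty$, so all the expectations below are finite. Expanding the square and using incompressibility gives
\[
\nabla\cdot\mathbf D(y)=-2\,\E\fint\big[g(x+y)(u\cdot\nabla g)(x)+g(x)(u\cdot\nabla g)(x+y)\big]\dd x .
\]
Apply It\^o's formula to $\fint g(x)g(x+y)\,\dd x$ and use stationarity. This yields
\[
\nabla\cdot\mathbf D(y)=-4\sum_j\big(\tfrac12\tilde q_j^2-d_j\big)\cos(j\cdot y).
\]
Integrating over the ball of radius $\ell$ gives
\[
\frac{\mathfrak D(\ell)}\ell=-\frac43\sum_j\big(\tfrac12\tilde q_j^2-d_j\big)\,\mathsf s(\ell|j|),\qquad\mathsf s(r)=\frac{3(\sin r-r\cos r)}{r^3}.
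\]
The lemma follows from $|1-\mathsf s(r)|\lesssim\min(1,r^2)$ and $|\mathsf s(r)|\lesssim\min(1,r^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=c_0/16$ and $N=k^{1+4\theta}$. By \eqref{eq:source}, \eqref{eq:low} and Proposition \ref{prop:fixed},
\[
\limsup_{\nu\to0}\sum_{|j|\le N}d_j\lesssim\Gamma\chi\,k^{-3}N^{3-c_0}\le\Gamma\chi\,k^{12\theta-c_0}=\Gamma\chi\,k^{-4\theta}.
\]
This proves (i). By Lemma \ref{lem:KHM},
\[
\Big|\frac{\mathfrak D(\ell)}\ell+\frac43\chi\Big|\lesssim\chi\ell^2k^2+\sum_{|j|\le N}d_j+\frac\chi{\ell^2N^2}.
\]
For $\ell\in[k^{-1-3\theta},k^{-1-\theta}]$, the first and last terms are at most $\chi k^{-2\theta}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bat}]
The wavenumbers $|j|>N$ contribute at most $\chi N^{-2}$ to $\kappa\E\|g\|_{L^2}^2$. By \eqref{eq:low} and Proposition \ref{prop:bat},
\[
\limsup\kappa\E\|g\|_{L^2}^2\le\frac12\sum_{|l|>N}\tilde q_l^2+\chi N^{-2}
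\]
for every $N$. Hence $\kappa\E\|g\|_{L^2}^2\to0$.

For $\ell\ge\ell_D$, the second sum in Lemma \ref{lem:KHM} is at most $\ell^{-2}\kappa\E\|g\|_{L^2}^2\le\ell_D^2$, which tends to zero. For $\ell\le\ell_I$, the first sum tends to zero with $\ell_I$ by dominated convergence. This proves \eqref{eq:yag}.
\end{proof}

\appendix
\section{Appendix: Cauchy's formula in the inviscid limit}

We use the notation of Section \ref{sec:fixed}.

\begin{lemma}\label{lem:cauchy}
Fix $M$ and $T$, and let $\mathcal B$ be the event that $\|v_0\|_{H^3}\le M$ and $\int_0^T\|v\|_{H^3}^2\le M^2T$. Then $\one_{\mathcal B}\int_0^T|\varpi_t'|^2\,\dd t\to0$ in probability as $\delta\to0$, uniformly in $b$.
\end{lemma}

\begin{proof}
Stop all processes when $\int_0^t\|v\|_{H^3}^2$ exceeds $M^2T$. Up to that time, Gr\"onwall's inequality bounds $F_t^{\pm1}$ by a constant depending only on $M$ and $T$.

Let $\omega^r=J_r*\omega$. Taking the curl of \eqref{eq:v} and mollifying gives
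\[
\dd\omega^r+(v\cdot\nabla\omega^r-\omega^r\cdot\nabla v)\,\dd t=(E^r-\delta\cA\omega^r)\,\dd t+\sqrt\delta\,J_r*\curl Q\,\dd W,
\]
where
\[
E^r=v\cdot\nabla\omega^r-J_r*(v\cdot\nabla\omega)-\omega^r\cdot\nabla v+J_r*(\omega\cdot\nabla v).
\]
Since $v$ is divergence-free, the first two terms of $E^r$ together equal
\[
\int\big[\nabla J_r(y)\cdot(v(x)-v(x-y))\big]\big(\omega(x-y)-\omega(x)\big)\,\dd y .
\]
The embedding $H^3\subset C^{1,1/2}$ therefore gives
\[
\|E^r\|_{L^\infty}\lesssim r^{1/2}\|v\|_{H^3}^2,\qquad\|\omega-\omega^r\|_{L^\infty}\lesssim r^{1/2}\|v\|_{H^3}.
\]

The trajectory $\phi^tb$ and the matrix $F_t$ are adapted and absolutely continuous in $t$. Hence
\[
\dd\big[F_t^{-1}\omega^r_t(\phi^tb)\big]=F_t^{-1}\big[(E^r-\delta\cA\omega^r)\,\dd t+\sqrt\delta\,J_r*\curl Q\,\dd W\big](\phi^tb).
\]
The time integral of the first term on the right is $O(r^{1/2})$. For fixed $r$, the integral of the second term is $O(\delta)$, and the stochastic integral has quadratic variation $O(\delta)$. These bounds are uniform in $b$. On $\mathcal B$, replacing $\omega^r$ by $\omega$ at time $0$ and at time $t$ makes an error $O(r^{1/2})$ in $L^2(0,T)$. Let $\delta\to0$ and then $r\to0$.
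\end{proof}

\end{document}
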